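\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\underline{A}}
\newcommand{\slt}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\pdeg}{pdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Twistor lines for small weights]{A short construction of twistor lines for small weights on a 4-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heller, Heller and Traizet proved that the twistor lines and the rescaled hyper-K\"ahler metric of the moduli space of strongly parabolic Higgs bundles on a $4$-punctured sphere are real analytic in the weight $t$ at $t=0$. The limit metric is Eguchi-Hanson, and the Taylor coefficients are given by multiple polylogarithms. We give a short proof of these results. We deform the residue of a Fuchsian potential by conjugation and normalize its solution at a puncture. The monodromy problem then becomes one equation whose linearization is the identity, and the harmonic metric comes from an explicit factorization of $2\times2$ matrices. The proof lowers the bound on the weight of the $n$-th coefficient from $n+1$ to $n$.
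\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\SU(2)$-connection $\nabla$ and a Higgs field $\Psi$ on a Riemann surface solve Hitchin's self-duality equations \cite{Hi} exactly when
\begin{equation}\label{family}
\nabla^\lambda=\nabla+\lambda^{-1}\Psi+\lambda\Psi^\dagger
\end{equation}
is flat for every $\lambda\in\C^*$. In the picture of Deligne and Simpson \cite{Si3}, this family is a twistor line of the hyper-K\"ahler moduli space of solutions. The theory was extended to punctured surfaces by Simpson \cite{Si2} and Konno \cite{Ko}. In general neither the twistor lines nor the metric are explicit.

Heller, Heller and Traizet \cite{HHT} studied the moduli space $\mathcal M_t$ of strongly parabolic $\slt(2,\C)$ Higgs bundles on a $4$-punctured sphere, with weights $\pm t$ at each puncture. They used loop groups to expand its twistor lines and its metric at $t=0$. Heller, Heller and Meneses \cite{HHM} extended this approach to $n$ punctures and generic small weights, where the limit is a hyperpolygon space. Fredrickson and Yae \cite{FY} obtained that limit independently, by perturbing approximate harmonic metrics. The purpose of this paper is to give a short proof of the three main theorems of \cite{HHT}.

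We need some notation to state them. Let $\iota_0,\dots,\iota_3$ be the maps $z,\,-z,\,1/z,\,-1/z$. Fix $p$ in the open first quadrant $\C^+$, and put $p_k=\iota_k(p)$ and $\Sigma=\C P^1\setminus\{p_0,\dots,p_3\}$. Every $4$-punctured sphere has this form after renumbering the punctures. With
\[
\m_0=\Id,\qquad
\m_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\m_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\m_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix}
\]
we associate to a trace-free matrix $A$ the form
\begin{equation}\label{eta}
\eta(A)=\sum_{k=0}^3\m_kA\m_k\,\frac{dz}{z-p_k}.
\end{equation}
It is regular at $\infty$ because $\sum_k\m_kA\m_k=0$. Let
\[
Y=T^*\C P^1=\{(\ell,N)\in\C P^1\times\slt(2,\C)\mid N\ell=0\},\qquad Y_c=\{|N|\le c\}\subset Y,
\]
where $|N|^2=\tr NN^\dagger$. The matrices $\m_j$ generate an action of $\Gamma=\Z_2\times\Z_2$ on $Y$. For $y=(\ell,N)$ and $0<t<\frac14$, let $[y]_t\in\mathcal M_t$ be the trivial bundle with parabolic lines $\m_k\ell$ and Higgs field $t\eta(N)$. We write $\mathcal E$ for the energy on $\mathcal M_t$, and $g_t$ for the pull-back of the hyper-K\"ahler metric to $Y$. Finally, fix $a>1$.

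\begin{theorem}\label{construction}
For every $c>0$ there are $\varepsilon>0$ and a family of loops
\[
A(t,y)=\lambda^{-1}N+O(1),\qquad A^2=\Id,\qquad |t|<\varepsilon,\quad y=(\ell,N)\in Y_c,
\]
holomorphic in $0<|\lambda|<a$ and real analytic in $(t,y)$, such that for $0<t<\varepsilon$ the Fuchsian systems $d+t\eta(A)$ represent the twistor line through $[y]_t$. Both $A$ and the harmonic metric are constructed by complex analytic methods. Given $C>0$, the constants $c$ and $\varepsilon$ can be chosen so that these twistor lines account for all points of $\mathcal M_t$ with $\mathcal E\le Ct$.
\end{theorem}

For $t=\frac l{2k}$, the space $\mathcal M_t$ is a component $\mathcal M^l_{SD}(\Sigma_k)$ of the space of equivariant solutions on a compact $k$-fold cover $\Sigma_k$. Let $g_{EH}$ be the Eguchi-Hanson metric on $Y$, normalized as in Section~\ref{sec:EH}, and let $\mathcal E_{EH}=8\pi(\sqrt{1+|N|^2}-1)$.

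\begin{theorem}\label{compact}
Fix $C>0$ and an integer $l\geq1$. As $k\to\infty$, the subsets $\{\mathcal E\le C\}$ of $\mathcal M^l_{SD}(\Sigma_k)$ with their hyper-K\"ahler metrics converge smoothly to
\[
\big(\{l\,\mathcal E_{EH}\le C\},\ 32\pi l\,g_{EH}\big)/\Gamma .
\]
\end{theorem}

The factor $l$ in the energy bound appears in the proof in \cite{HHT}, although not in the statement there. The main result describes the whole expansion.

\begin{theorem}\label{main}
The rescaled metric $t^{-1}g_t$ extends real analytically to $(-\varepsilon,\varepsilon)\times Y_c$, with value $64\pi g_{EH}$ at $t=0$. Its Taylor series and that of $A=\sum A_nt^n$ are computed by the explicit recursion \eqref{recursion}. For $n\ge1$, $A_n$ is a polynomial in $\lambda$ of degree at most $n+1$. The coefficients of $A_n$, and the $n$-th Taylor coefficient of $(\pi t)^{-1}g_t$, are polynomials in multiple polylogarithms and their complex conjugates, homogeneous of total weight $n$. In particular, every polylogarithm that occurs has depth and weight at most $n$.
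\end{theorem}

As in \cite{HHT}, analyticity refers to a neighbourhood of $t=0$ and to bounded subsets of $Y$. For analytic dependence on weights away from $0$, see Kim and Wilkin \cite{KW}.

The proof in \cite{HHT} solves the monodromy problem in trace coordinates. This involves the Fricke cubic, a study of the roots of three quadratic polynomials, and a second implicit function argument along $N=0$. The resulting real sections are then recognized as twistor lines by a continuity argument, which passes through a special symmetric configuration, rational weights and \cite{KW}. None of these steps is needed here. We conjugate the initial residue by a positive loop and normalize the solution of the Fuchsian system \emph{at the puncture}. The weight, the Higgs field and the unitarity of the local monodromy are then built into the ansatz. One equation remains, and its linearization is the identity at every point of $Y$. The same normalization gives the harmonic metric near the puncture, and the degree bound follows by counting factors.

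The potential \eqref{eta}, its initial value and the evaluation at fixed points of the symmetries are taken from \cite{HHT}. Our ansatz is suggested by the Lax equation observed there. Solving monodromy problems by the implicit function theorem in a Wiener algebra goes back to Traizet \cite{Tr}, and recovering harmonic maps by factorization goes back to \cite{DPW}. Comparison with a dressed model at a puncture is familiar from Delaunay ends \cite{KRS}. For local models of Hitchin's equations see \cite{KW,FY}, and for the passage from real sections to twistor lines compare also \cite[Section 4]{HHM}. We use no result of \cite{HHT,HHM,FY,KW} in the proofs.

Section~\ref{sec:pre} collects the background and Section~\ref{sec:ansatz} sets up the ansatz. The twistor lines are constructed in Section~\ref{sec:twistor}. In Section~\ref{sec:metric} we compute the metric and finish the proofs of Theorems~\ref{construction} and~\ref{compact}. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:higher}.

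\section{Preliminaries}\label{sec:pre}

\subsection{The moduli space and its hyper-K\"ahler structure}
Let $0<t<\frac14$, and write $\sigma=\m_1$. A strongly parabolic Higgs pair consists of a rank $2$ bundle on $\C P^1$ with trivial determinant, lines $\ell_k$ over the points $p_k$, and a trace-free Higgs field with at most simple poles at the $p_k$ whose residues annihilate the $\ell_k$. A line subbundle $L$ containing $m$ of the four lines has $\pdeg L=\deg L+(2m-4)t$. The pair is stable if every invariant $L$ has $\pdeg L<0$. It is polystable if it is stable or a sum of two invariant line bundles with $\pdeg=0$. The space $\mathcal M_t$ consists of the isomorphism classes of polystable pairs.

Let $\zeta=|\zeta|e^{i\theta}$ be a coordinate centred at $p_k$. A hermitian metric is \emph{tame} at $p_k$ if it is mutually bounded with $|\zeta|^{2t\sigma}$ in a holomorphic frame whose first vector spans $\ell_k$ at $p_k$. For families with fixed $t$, an estimate $O(|\zeta|^s)$ is understood to persist under $\zeta\partial_\zeta$, $\bar\zeta\partial_{\bar\zeta}$ and derivatives in the parameters. We use the following standard facts.

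\smallskip
(F1) \emph{Simpson \cite{Si1,Si2}.} Points of $\mathcal M_t$ correspond bijectively to gauge classes of tame solutions of the self-duality equations. If $\Pi_L$ is the orthogonal projection onto a holomorphic line subbundle $L$, the Chern-Weil formula gives $2\pi\pdeg L\le i\int_\Sigma\tr(\Pi_LF^\nabla)$.

\smallskip
(F2) \emph{Konno \cite{Ko}.} The stable locus of $\mathcal M_t$ is the hyper-K\"ahler quotient of an affine space of pairs $(\nabla,\Psi)$ with its flat $L^2$-structure. Its complex structure $I$ is that of the Higgs moduli space. Near a puncture, the pairs differ from $(d+it\sigma\,d\theta,0)$ by terms in a weighted Sobolev space with exponent close to $1$. That space contains all terms $O(|\zeta|^{2t-1})$.

The K\"ahler forms of a quotient are restrictions of the ambient forms. So consider a smooth family of stable solutions with $\nabla^\lambda=d+\alpha$ and
\begin{equation}\label{decay}
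\alpha=it\sigma\,d\theta+O(|\zeta|^{2t-1})
\end{equation}
at each puncture. For derivatives $\delta_1,\delta_2$ along the family, the form $\varpi=\lambda^{-1}(\omega_J+i\omega_K)-2\omega_I-\lambda(\omega_J-i\omega_K)$ is
\begin{equation}\label{varpi}
\varpi(\delta_1,\delta_2)=4\int_\Sigma\tr(\delta_1\alpha\wedge\delta_2\alpha).
\end{equation}
The metric is $\omega_I(\cdot,I\cdot)$. The factor $4$ fixes the same normalization as in \cite{HHT}.

\smallskip
(F3) \emph{Nasatyr and Steer \cite{NS}.} Let $k>2l$, and let $\Sigma_k$ be the compact Riemann surface of the $k$-th root of $(z^2-p^2)/(z^2-p^{-2})$. Pull-back, followed for odd $l$ by a twist of order two, identifies $\mathcal M_{l/2k}$ with a component $\mathcal M^l_{SD}(\Sigma_k)$ of the space of $\Z_k$-equivariant solutions on $\Sigma_k$. The metric and the energy are integrals over the surface, so both are multiplied by $k$.

\smallskip
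The energy is $\mathcal E=2i\int_\Sigma\tr(\Psi\wedge\Psi^\dagger)$. Let $\mathcal X$ generate the circle action $\Psi\mapsto e^{is}\Psi$. Inserting $\mathcal X$ into \eqref{varpi} gives, as in \cite{Hi},
\begin{equation}\label{moment}
d\mathcal E=-\omega_I(\mathcal X,\cdot).
\end{equation}

\subsection{Higgs fields on the trivial bundle}

\begin{lemma}\label{higgs}
The map $y\mapsto[y]_t$ induces a bijection from $Y/\Gamma$ onto the set of points of $\mathcal M_t$ with trivial underlying bundle. The pair $[y]_t$ is stable except at the six points $(\ell,0)$ where $\ell$ is an eigenline of $\m_1$, $\m_2$ or $\m_3$.
\end{lemma}

\begin{proof}
Take a pair on the trivial bundle, with lines $\ell_k$ and residues $N_k$, so that $\sum N_k=0$. Since $4t<1$, only constant lines can violate stability. Three non-zero nilpotent matrices with distinct kernels are linearly independent. There are four cases.
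\begin{enumerate}
\item Three of the lines agree. This line is annihilated by all $N_k$ and has $\pdeg>0$, so the pair is not polystable.
\item There are exactly three distinct lines. The residues at the two unrepeated lines vanish. The repeated line is then invariant with $\pdeg=0$ and has no complement with $\pdeg=0$, so the pair is not polystable.
\item The four lines are distinct. The pair is stable, and the possible Higgs fields form a space of dimension one.
\item There are two distinct lines, each occurring twice. The residues are $\pm N'$ and $\pm N''$. The pair is stable if both are non-zero, and otherwise it is polystable only if both vanish. For a given pairing of the punctures, the polystable pairs are classified by $\tr(N'N'')$.
\end{enumerate}
The lines $\m_k\ell$ are of type (4) if $\ell$ is an eigenline of some $\m_j$ with $j\geq1$, and all three pairings occur. Otherwise they are of type (3). Their cross-ratio is a non-constant rational function of $\ell$, so every configuration of type (3) occurs up to $\SL(2,\C)$. As $N$ varies, $t\eta(N)$ gives every Higgs field in case (3) and every value of $\tr(N'N'')$ in case (4). This proves surjectivity and the claim on stability.

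The matrix $\m_j$ is an isomorphism from $[y]_t$ to $[\m_jy]_t$. Conversely, if $b$ is an isomorphism between stable pairs $[y]_t$ and $[y']_t$, then so is $\m_jb\m_j$. Hence $\m_jb\m_j$ is a multiple of $b$ for each $j$. This forces $b$ to be a multiple of some $\m_k$. The six remaining points form three $\Gamma$-orbits, distinguished by the pairing.
\end{proof}

The map $y\mapsto[y]_t$ is holomorphic. Thus $I$ pulls back to the standard complex structure of $Y$ for every $t$.

\subsection{Loop groups}
Let $\mathcal W$ be the Banach algebra of series $f=\sum_{n\in\Z}c_n\lambda^n$ with $\sum|c_n|a^{|n|}<\infty$. Let $\mathcal W^{\ge0}$ be the subalgebra of power series. We write $f^0$ for the constant term and $f^+$ for the sum of the positive powers. For matrix-valued loops put
\[
f^*(\lambda)=f(-1/\bar\lambda)^\dagger .
\]
A loop $F$ is \emph{unitary} if $F^*F=\Id$. Let $\Lambda_u\subset\SL(2,\mathcal W)$ be the group of unitary loops, and let $\Lambda_+=\SL(2,\mathcal W^{\ge0})$. We call $B\in\Lambda_+$ \emph{normalized} if $B^0$ is upper triangular with positive diagonal.

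\begin{lemma}\label{iwasawa}
We have $\Lambda_u\cap\Lambda_+=\SU(2)$, and $\mathcal O=\Lambda_u\Lambda_+$ is open in $\SL(2,\mathcal W)$. Each element of $\mathcal O$ is uniquely a product $FB$ with $F\in\Lambda_u$ and $B$ normalized, and the factors are real analytic on $\mathcal O$. Moreover,
\[
T_\mu=\begin{pmatrix}1&\lambda^{-1}\mu\\0&1\end{pmatrix}\in\mathcal O\qquad\text{for }|\mu|<1 .
\]
\end{lemma}

\begin{proof}
If $F\in\Lambda_u\cap\Lambda_+$, then $F=(F^*)^{-1}$ is holomorphic on $\C P^1$ and hence constant. Together with the Gram-Schmidt decomposition of $B^0$, this gives the unique normalized factorization. Comparing Fourier coefficients shows that the Lie algebras of $\Lambda_u$ and of the normalized loops are complementary. By the inverse function theorem, the product map is therefore a local analytic diffeomorphism at the identity, and by translation everywhere. Finally,
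\begin{equation}\label{model}
U_\mu:=\frac1{\sqrt{1-|\mu|^2}}\begin{pmatrix}1&\lambda^{-1}\mu\\ \lambda\bar\mu&1\end{pmatrix}=T_\mu V_\mu,
\qquad
V_\mu:=\frac1{\sqrt{1-|\mu|^2}}\begin{pmatrix}1-|\mu|^2&0\\ \lambda\bar\mu&1\end{pmatrix},
\end{equation}
with $U_\mu\in\Lambda_u$ and $V_\mu\in\Lambda_+$.
\end{proof}

\section{The ansatz}\label{sec:ansatz}

\subsection{Initial data at $t=0$}
Let $y=(\ell,N)\in Y$. Let $\Pi$ be the orthogonal projection onto $\ell$, and put $\sigma_\ell=2\Pi-\Id$ and $\varrho=\sqrt{1+|N|^2}$. The initial residue
\[
\cA=\lambda^{-1}N+\varrho\,\sigma_\ell-\lambda N^\dagger
\]
is real analytic on all of $Y$ and satisfies $\cA^*=\cA$. Choose $Q\in\SU(2)$ with first column in $\ell$. Then $Q^{-1}NQ=\left(\begin{smallmatrix}0&w\\0&0\end{smallmatrix}\right)$ with $|w|=|N|$. Put $\mu=w/(1+\varrho)$. Then $|\mu|<1$, $w=2\mu/(1-|\mu|^2)$ and $\varrho=(1+|\mu|^2)/(1-|\mu|^2)$. Multiplying out gives
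\begin{equation}\label{diag}
\cA=U^{-1}\sigma U,\qquad U=U_\mu Q^{-1}\in\Lambda_u .
\end{equation}
In particular $\cA^2=\Id$.

\subsection{The potential}
Our unknown lies in the real Banach space
\[
\mathcal H=\{f\in\slt(2,\mathcal W)\mid f^*=f\}.
\]
For $f\in\mathcal H$ define
\begin{equation}\label{split}
\kappa=\frac{\tr(\sigma_\ell f^0)}{4\varrho}\in\R,\qquad
\xi=(f-2\kappa\cA)^++\Pi f^0(\Id-\Pi).
\end{equation}
The constant term of $f-2\kappa\cA$ is hermitian, and it is off-diagonal with respect to $\ell\oplus\ell^\perp$. Hence
\begin{equation}\label{sum}
f=2\kappa\cA+\xi+\xi^*,\qquad \xi\in\slt(2,\mathcal W^{\ge0}),\qquad \xi^0\ell=0 .
\end{equation}
We set
\begin{equation}\label{ansatz}
A=e^{-\xi}\cA e^{\xi},\qquad \eta_t=t\eta(A).
\end{equation}
Since $\xi^0$ commutes with $N$, we have $A=\lambda^{-1}N+O(1)$ and $A^2=\Id$ for \emph{every} $f$. Comparing residues shows that
\begin{equation}\label{sym}
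\iota_j^*\eta_t=\m_j\eta_t\m_j .
\end{equation}

\subsection{The solution at the puncture}
Let $\zeta=z-p$. The involutions $\iota_1,\iota_2,\iota_3$ fix $q_1=0$, $q_2=1$, $q_3=i$ respectively. Choose a bounded convex domain $D$ containing $p,q_1,q_2,q_3$ whose closure avoids the other punctures. On $D$ put $P_0=\Id$ and
\begin{equation}\label{frob}
P_n(z)=\int_p^z\Big([P_{n-1},A]\frac{dz}{z-p}+\sum_{k=1}^3P_{n-1}\m_kA\m_k\frac{dz}{z-p_k}\Big).
\end{equation}
Since $[P_0,A]=0$, induction gives $\|P_n(z)\|\le(b\|A\|)^n|\zeta|$ for $n\geq1$, with $b$ depending only on $D$ and the punctures. So $P=\sum P_nt^n$ is holomorphic in $z$ and analytic in small $tA$, and $P=\Id+O(t|\zeta|)$. By \eqref{frob}, $\zeta^{tA}P$ solves $d\Phi=\Phi\eta_t$. Its determinant is constant, and equals $1$ because $P(p)=\Id$. We work with the solution
\begin{equation}\label{Phi}
\Phi=e^{\kappa\cA}e^\xi\zeta^{tA}P=\zeta^{t\cA}e^{\kappa\cA}e^\xi P .
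\end{equation}
We take the branch $\arg p<\arg\zeta<\arg p+2\pi$, and continue $\Phi$ to the closed quadrant cut along the ray $[1,\infty)p$. The monodromy of $\Phi$ around $p$ is $M=e^{2\pi it\cA}$, which is unitary for every $f$.

\section{Constructing twistor lines}\label{sec:twistor}

\subsection{Solving the monodromy problem}
For $j=1,2,3$ put $R_j=\Phi(q_j)\m_j\Phi(q_j)^{-1}$. Then
\begin{equation}\label{reflect}
\Phi\circ\iota_j=R_j\Phi\m_j
\end{equation}
near $q_j$, because by \eqref{sym} both sides solve the same equation and they agree at $q_j$. Continuing along the two sides of the quadrant gives $\Phi(+\infty)=R_2\Phi(0)\m_2$ and $\Phi(i\infty)=R_3\Phi(0)\m_3$. These two values differ by the jump $M$ across the cut. As $\m_2\m_3=-i\m_1$, we obtain
\begin{equation}\label{product}
M=\Phi(+\infty)\Phi(i\infty)^{-1}=-iR_2R_1R_3 .
\end{equation}

The segment from $p$ to $q_j$, followed by its image under $\iota_j$, is an arc from $p$ to $p_j$. By \eqref{reflect}, the monodromy around $p_j$ along this arc is $R_jMR_j$. The three arcs meet only at $p$, so $M$ and the $R_jMR_j$ generate the monodromy group. Since $R_j^2=\Id$, the whole group is unitary as soon as $R_j^*=R_j$ for $j=1,2,3$.

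We reduce these three conditions to one condition on
\begin{equation}\label{Z}
Z=\frac18\sum_{j=1}^3[R_j,\m_j].
\end{equation}

\begin{lemma}\label{coords}
The functions $M=-iR_2R_1R_3\in\SL(2,\C)$ and $Z\in\slt(2,\C)$ are holomorphic coordinates near $(\m_1,\m_2,\m_3)$ on the manifold of triples of trace-free matrices with $R_j^2=\Id$. In these coordinates, the map $R_j\mapsto R_j^\dagger$ is $(M,Z)\mapsto((M^\dagger)^{-1},-Z^\dagger)$.
\end{lemma}

\begin{proof}
The manifold has dimension $6$, and $M=\Id$ at the base point. Varying $R_j$ alone moves $M$ in the span of the two $\m_k$ with $k\ne0,j$. So $dM$ is surjective and has a kernel of dimension $3$. This kernel consists of the variations $\delta R_j=[x,\m_j]$ with $x\in\slt(2,\C)$. On them
\begin{equation}\label{casimir}
\delta Z=\frac18\sum_{j=1}^3[[x,\m_j],\m_j]=\frac14\sum_{j=1}^3(x-\m_jx\m_j)=x .
\end{equation}
Hence $(dM,dZ)$ is invertible. The last statement follows from $M^{-1}=iR_3R_1R_2$ and $\m_j^\dagger=\m_j$.
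\end{proof}

\begin{proposition}\label{IFT}
For every $c>0$ there are $\varepsilon>0$ and a real analytic map $f\colon(-\varepsilon,\varepsilon)\times Y_c\to\mathcal H$ with $f(0,y)=0$ that solves
\begin{equation}\label{equation}
\mathcal F(t,y,f):=Z+Z^*=0 .
\end{equation}
For this $f$, the loops $R_j$ and all monodromies of $\Phi$ are unitary.
\end{proposition}

\begin{proof}
The map $\mathcal F$ is real analytic with values in $\mathcal H$. At $t=0$ we have $\Phi=e^{\kappa\cA}e^\xi$, so \eqref{casimir} gives $Z=\kappa\cA+\xi+O(\|f\|^2)$. By \eqref{sum},
\begin{equation}\label{linear}
\mathcal F(0,y,f)=f+O(\|f\|^2).
\end{equation}
The implicit function theorem and the compactness of $Y_c$ give $f$.

For $|\lambda|=1$ and small $t$, the triples $(R_j(\lambda))$ and $(R_j^*(\lambda))$ lie in the chart of Lemma~\ref{coords}. They have the same coordinates, since $M$ is unitary and $Z=-Z^*$. Therefore $R_j^*=R_j$.
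\end{proof}

From now on $f=f(t,y)$. We decrease $\varepsilon<\frac14$ when necessary, always uniformly on $Y_c$.

\subsection{The harmonic metric}

\begin{proposition}\label{harmonic}
For $0<t<\varepsilon$, every branch of $\Phi$ takes values in $\mathcal O$. If $\Phi=FB$ with $F\in\Lambda_u$ and $B\in\Lambda_+$, then $h=(B^0)^\dagger B^0$ is a tame harmonic metric for $[y]_t$. The connections $d+\eta_t$ represent its twistor line.
\end{proposition}

\begin{proof}
\emph{Factorization.} The monodromy is unitary, so it suffices to treat one branch at each point. Remove small fixed discs around the punctures. The complement is covered by finitely many discs, and on each of them some branch is $\Id+O(t)$. This branch lies in $\mathcal O$.

On the disc around $p$, where we may assume $|\zeta|<1$, equations \eqref{model}, \eqref{diag} and \eqref{Phi} give
\begin{equation}\label{S}
U\Phi=\zeta^{t\sigma}S,\qquad S=e^{\kappa\sigma}Ue^\xi P=T_{e^{2\kappa}\mu}\,GP,\qquad G=e^{\kappa\sigma}V_\mu Q^{-1}e^\xi\in\Lambda_+ .
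\end{equation}
The loop $G$ does not depend on $z$, and $(G^0)^{-1}$ has first column in $\ell$. Moving $|\zeta|^{t\sigma}$ to the right, we get
\[
|\zeta|^{t\sigma}S=T_\nu E\cdot|\zeta|^{t\sigma}G,\qquad
\nu=|\zeta|^{2t}e^{2\kappa}\mu,\qquad
E=|\zeta|^{t\sigma}GPG^{-1}|\zeta|^{-t\sigma}.
\]
Here $E=\Id+O(t|\zeta|^{1-2t})$, uniformly on $Y_c$. Since $t>0$ and $\kappa=O(t)$, the number $\nu$ stays in a fixed compact subset of the open unit disc. So $T_\nu$ stays in a fixed compact subset of $\mathcal O$. By Lemma~\ref{iwasawa}, there is for small $t$ a normalized factorization $T_\nu E=F_1B_1$ on the whole punctured disc. As $1-2t>2t$, we have $T_\nu E=\Id+O(|\zeta|^{2t})$. The factors are analytic, so
\begin{equation}\label{F1}
F_1=\Id+O(|\zeta|^{2t}),\qquad B_1=\Id+O(|\zeta|^{2t}).
\end{equation}
Thus $\Phi=FB$ near $p$, with
\begin{equation}\label{local}
F=U^{-1}e^{it\theta\sigma}F_1,\qquad B=B_1|\zeta|^{t\sigma}G,\qquad F_1B=|\zeta|^{t\sigma}S .
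\end{equation}
Near $p_j$ we use \eqref{reflect} and the factorization
\begin{equation}\label{other}
\Phi\circ\iota_j=(-iR_jF)(iB\m_j).
\end{equation}

\emph{The self-duality equations.} The monodromy changes only $F$. Hence the normalized factor $B$ is single-valued on $\Sigma$. Any other choice differs from it by a left factor in $\SU(2)$, which does not change $h$. The flat connection form
\[
\alpha=F^{-1}dF=B\eta_tB^{-1}-dB\,B^{-1}
\]
satisfies $\alpha^*=-\alpha$. It has at most a simple pole at $\lambda=0$, with residue $\Psi=B^0\,t\eta(N)(B^0)^{-1}$. Therefore $\alpha=\lambda^{-1}\Psi+\alpha^0+\lambda\Psi^\dagger$ with $\alpha^0$ skew-hermitian, so $d+\alpha$ has the form \eqref{family}. The $(0,1)$-part of $\alpha^0$ is $-\bar\partial B^0(B^0)^{-1}$. So $B^0$ identifies the trivial holomorphic bundle with Higgs field $t\eta(N)$ and metric $h$ with this solution.

\emph{Behaviour at the punctures.} By \eqref{F1} and \eqref{local}, $h$ is mutually bounded with $(G^0)^\dagger|\zeta|^{2t\sigma}G^0$ near $p$. Hence it is tame for the line $\ell$. By \eqref{other} it is tame at $p_j$ for the line $\m_j\ell$.

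For $0<|\lambda|<a$, the gauge $B(\lambda)$ takes $\nabla^\lambda$ to the logarithmic connection $d+\eta_t$, whose residues have eigenvalues $\pm t$. As $\lambda\to0$, the form $\lambda\eta_t$ tends to $t\eta(N)$. The $t$-eigenline at $p$ is spanned by the first column of $G^{-1}$, so it tends to $\ell$. Thus $d+\eta_t$ represents the twistor line over $|\lambda|<a$, and the real structure determines the rest.
\end{proof}

This proves Theorem~\ref{construction}, except for the statement on the energy. The existence theorem in (F1) was not used in the construction.

\begin{remark}
The point $p$ can be added to the parameters throughout. So $A$ is also real analytic in $p$, and $\varepsilon$ is uniform for $p$ in compact subsets of $\C^+$.
\end{remark}

\section{The hyper-K\"ahler structure}\label{sec:metric}

\subsection{The twisted symplectic form}
The next formula is the familiar relation between the Atiyah-Bott and Kirillov forms, compare \cite{AM} and \cite[Section 3]{HHT}. We derive it from \eqref{varpi}.

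\begin{proposition}\label{kirillov}
For $0<t<\varepsilon$, the pull-back of $\varpi$ to $Y_c$ is
\begin{equation}\label{KKS}
\varpi(\delta_1,\delta_2)=8\pi it\,\tr\big(A[\delta_1A,\delta_2A]\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$, and let $y$ vary in a small ball of stable points on which $Q$ is chosen smoothly. Near the punctures we use the factors $B$ of \eqref{local} and \eqref{other}. They differ from the normalized factor by maps from punctured discs to $\SU(2)$. These maps can be cut off, because $\SU(2)$ is simply connected. So $B$ is defined on all of $\Sigma$ and is smooth in $y$. Near $p$,
\[
\alpha=F_1^{-1}(it\sigma\,d\theta)F_1+F_1^{-1}dF_1 ,
\]
and $\iota_j^*\alpha=\alpha$ there. By \eqref{F1}, condition \eqref{decay} holds, and we may use \eqref{varpi}.

Write $d^\eta=d+[\eta_t,\cdot]$, and for $i=1,2$ put
\[
X_i=\delta_i\eta_t,\qquad X_i'=B^{-1}(\delta_i\alpha)B,\qquad\beta_i=B^{-1}\delta_iB .
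\]
The forms $X_i$ and $X_i'$ are $d^\eta$-closed, and $X_i-X_i'=d^\eta\beta_i$. Also $\tr(X_1\wedge X_2)=0$, because both forms have type $(1,0)$. Hence
\[
\tr(\delta_1\alpha\wedge\delta_2\alpha)=\tr(X_1'\wedge X_2')=-d\tr(\beta_1X_2-\beta_2X_1').
\]
Near $p$, put $\psi_i=S^{-1}\delta_iS$ and $\phi_i=B^{-1}(F_1^{-1}\delta_iF_1)B$. By \eqref{S} and \eqref{local} we have $X_i=d^\eta\psi_i$, $X_i'=d^\eta\phi_i$ and $\beta_i=\psi_i-\phi_i$. Therefore
\[
\tr(\beta_1X_2-\beta_2X_1')=\tr(\psi_1X_2)+\tr(\phi_2X_1')-d\tr(\phi_1\psi_2).
\]
Integrate over a small circle around $p$. The last term gives $0$. The middle term is $\tr(F_1^{-1}\delta_2F_1\,\delta_1\alpha)=O(|\zeta|^{4t-1})$, so its integral tends to $0$ as the circle shrinks. The first term is meromorphic, with residue $t\tr(\psi_1(p)\,\delta_2A)$.

We have $A=S(p)^{-1}\sigma S(p)$, so $\delta_iA=[A,\psi_i(p)]$. By \eqref{other} the four punctures contribute equally, and Stokes' theorem yields
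\[
\varpi(\delta_1,\delta_2)=32\pi it\,\tr\big(\psi_1[A,\psi_2]\big)(p)=-32\pi it\,\tr\big(A[\psi_1,\psi_2]\big)(p).
\]
It remains to apply the identity
\begin{equation}\label{identity}
\tr\big(A[[A,\psi_1],[A,\psi_2]]\big)=-4\tr\big(A[\psi_1,\psi_2]\big),
\end{equation}
which one checks for $A=\sigma$ and then conjugates.
\end{proof}

Taking the constant term in $\lambda$ gives
\begin{equation}\label{omegaI}
t^{-1}\omega_I(\delta_1,\delta_2)=-4\pi i\,\big(\tr A[\delta_1A,\delta_2A]\big)^0 .
\end{equation}
The right-hand side is real analytic on $(-\varepsilon,\varepsilon)\times Y_c$, including the six points of Lemma~\ref{higgs}. Since $I$ does not depend on $t$, the same is true of $t^{-1}g_t$.

\subsection{The rescaled metric at $t=0$}\label{sec:EH}
Off the zero section write
\[
N=\begin{pmatrix}uv&-u^2\\v^2&-uv\end{pmatrix},\qquad r^2=|u|^2+|v|^2=|N| .
\]
The Eguchi-Hanson metric \cite{EH} has K\"ahler form
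\[
\omega_{EH}=\tfrac i2\partial\bar\partial K(r^2),\qquad K'(s)=\sqrt{1+s^{-2}},
\]
so that $g_{EH}$ is asymptotic to $|du|^2+|dv|^2$. Equivalently, $\omega_{EH}=-\frac i4\,d\vartheta$ with $\vartheta=\varrho\,(\partial-\bar\partial)\log r^2$.

At $t=0$ we have $A=U^{-1}\sigma U$. By \eqref{identity} and the Maurer-Cartan equation, the right-hand side of \eqref{omegaI} is then $16\pi i\,d\big(\tr\sigma\,dU\,U^{-1}\big)^0$. Take $Q=r^{-1}\left(\begin{smallmatrix}u&-\bar v\\v&\bar u\end{smallmatrix}\right)$. Then $\mu$ is real, so $dU_\mu U_\mu^{-1}$ is off-diagonal. The constant term of $U_\mu^{-1}\sigma U_\mu$ is $\varrho\sigma$. Hence
\[
\big(\tr\sigma\,dU\,U^{-1}\big)^0=-\varrho\tr(\sigma Q^{-1}dQ)=-\vartheta .
\]
We conclude that
\begin{equation}\label{limit}
t^{-1}\omega_I\big|_{t=0}=-16\pi i\,d\vartheta=64\pi\,\omega_{EH}.
\end{equation}

\subsection{Energy and convergence}
On $Y$, the field $\mathcal X$ generates $N\mapsto e^{is}N$. It preserves $\vartheta$, and $\vartheta(\mathcal X)=i\varrho$. So $d\vartheta(\mathcal X,\cdot)=-i\,d\varrho$. The energy vanishes on the zero section. By \eqref{moment}, \eqref{omegaI} and \eqref{limit}, the function $t^{-1}\mathcal E$ therefore extends real analytically to $t=0$, and
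\begin{equation}\label{energy}
t^{-1}\mathcal E\big|_{t=0}=16\pi(\varrho-1)=2\,\mathcal E_{EH}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{construction}]
Choose $c$ with $16\pi(\sqrt{1+c^2}-1)>C$. By \eqref{energy}, $\mathcal E>Ct$ on $\{|N|=c\}$ for small $t$. The rays $s\mapsto(\ell,e^sN)$ are generated by $-I\mathcal X$, and $d\mathcal E(-I\mathcal X)=|\mathcal X|^2\geq0$ by \eqref{moment}. Hence $\mathcal E>Ct$ wherever $|N|\ge c$.

By Lemma~\ref{higgs}, every point of $\mathcal M_t$ that does not come from $Y$ has a non-trivial underlying bundle. It then has a subbundle $L$ with $\deg L\ge1$. Since $F^\nabla=-[\Psi,\Psi^\dagger]$, (F1) gives
\[
2\pi(1-4t)\le2\pi\pdeg L\le i\int_\Sigma\tr(\Psi\wedge\Psi^\dagger)=\tfrac12\mathcal E .
\]
So $\mathcal E>Ct$ at these points as well, for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
Let $t=\frac l{2k}$. By (F3), the set in question is $\{\mathcal E\le2Ct/l\}\subset\mathcal M_t$, with metric $kg_t$. By Theorem~\ref{construction} and Lemma~\ref{higgs}, for large $k$ it is a subset of $Y_c/\Gamma$ with $c$ independent of $k$. On $Y_c$, equations \eqref{limit} and \eqref{energy} give
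\[
kg_t=\tfrac l2\,t^{-1}g_t\longrightarrow32\pi l\,g_{EH},\qquad
k\mathcal E=\tfrac l2\,t^{-1}\mathcal E\longrightarrow l\,\mathcal E_{EH},
\]
with all derivatives. As $C$ is a regular value of $l\,\mathcal E_{EH}$, the sublevel sets converge smoothly too.
\end{proof}

\section{Higher order derivatives}\label{sec:higher}

\subsection{The algorithm}
Write $f=\sum_{n\ge1}f_nt^n$, and let $[t^n]$ denote the coefficient of $t^n$. By \eqref{linear}, equation \eqref{equation} is equivalent to the recursion
\begin{equation}\label{recursion}
f_n=-[t^n]\;\mathcal F\Big(t,y,\sum_{m=1}^{n-1}f_mt^m\Big).
\end{equation}
The right-hand side is evaluated with \eqref{split}, \eqref{ansatz}, \eqref{frob}, \eqref{Phi} and \eqref{Z}. No equation has to be solved at any step. The expansions of $A$ and of the metric then follow from \eqref{ansatz} and \eqref{omegaI}.

The only transcendental constants involved are $\log(q_j-p)=-\Li_1(1+p-q_j)$, on a suitable branch, and the iterated integrals in $P_n(q_j)$. By \eqref{frob}, $P_n(z)$ is a sum of products of $n$ factors $A$ and some matrices $\m_k$. The coefficient of each product is, up to sign, an iterated integral from $p$ to $z$ of $n$ forms $dz/(z-p_k)$, and the innermost form has $k\ne0$.

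Suppose the poles of these forms are, starting from the innermost one, $p+b_1$, then $p$ repeated $n_1-1$ times, then $p+b_2$, and so on, with all $b_i\neq0$. Expanding in geometric series near $z=p$ shows that the integral equals
\[
(-1)^d\,\Li_{n_1,\dots,n_d}\Big(\frac{b_2}{b_1},\dots,\frac{b_d}{b_{d-1}},\frac{z-p}{b_d}\Big),
\]
where
\[
\Li_{n_1,\dots,n_d}(z_1,\dots,z_d)=\sum_{0<k_1<\dots<k_d}\frac{z_1^{k_1}\cdots z_d^{k_d}}{k_1^{n_1}\cdots k_d^{n_d}} .
\]
We continue this function along the segment from $p$ to $q_j$. It has weight $n_1+\dots+n_d=n$ and depth $d\le n$.

A function on $Y$ \emph{has weight $n$} if it is a linear combination of products of these constants and their conjugates, each product having total weight $n$. The coefficients are required to be polynomials over $\mathbb Q(i)$ in $\varrho^{\pm1}$ and the entries of $N$, $N^\dagger$ and $\Pi$.

\begin{proof}[Proof of Theorem~\ref{main}]
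Analyticity and the value at $t=0$ were obtained in \eqref{omegaI} and \eqref{limit}. Call a matrix-valued series $\sum c_nt^n$ \emph{admissible} if each $c_n$ is a Laurent polynomial in $\lambda$ with exponents in $[-n,n]$ and coefficients of weight $n$. Admissible series form a ring which is preserved by $*$. This ring contains the exponentials of its elements with $c_0=0$, and the inverses of its elements with $c_0=\Id$.

Suppose that $f_1,\dots,f_{n-1}$ form an admissible series. The exponents of $\cA$ lie in $[-1,1]$, and this series has no term of order $0$. So by \eqref{split} the associated $\kappa\cA$ and $\xi$ are admissible. Consider $(q_j-p)^{tA}P(q_j)$, expanded in powers of $tA$. Each of its terms is a product of $t^m$, a constant of weight $m$, exactly $m$ factors $A=e^{-\xi}\cA e^\xi$, and matrices $\m_k$. Such a product is admissible. Hence $\Phi(q_j)$, $R_j$, $Z$ and $\mathcal F$ are admissible. By \eqref{recursion} and induction, $f$ is admissible.

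It follows that the coefficient $A_n$ of $A=e^{-\xi}\cA e^\xi$ has weight $n$ and exponents at most $n+1$. For $n\ge1$ it has no negative powers of $\lambda$, because $A=\lambda^{-1}N+O(1)$ for all $t$. Differentiation along $Y$ does not affect the constants. The statement about the metric therefore follows from \eqref{omegaI}.
\end{proof}

\subsection{First order derivatives}
As a check, write $\cA=\sum_{j=1}^3x_j\m_j$. The first step of \eqref{recursion} gives $f_1=-\sum_jc_jx_j\m_j$, with
\[
c_1=2\log\Big|\frac{p^4-1}{2p}\Big|,\qquad
c_2=2\log\Big|\frac{2p(p^2+1)}{p^2-1}\Big|,\qquad
c_3=2\log\Big|\frac{2p(p^2-1)}{p^2+1}\Big| .
\]
By \eqref{sum} and \eqref{ansatz} we have $A_1-A_1^*=[\cA,f_1]$, so $A_1^+=[\cA,f_1]^+$. The $\m_2$- and $\m_3$-components of $A_1^+$ are therefore
\[
8i\log\Big|\frac{p^2+1}{2p}\Big|\,(x_1x_3)^+\qquad\text{and}\qquad-8i\log\Big|\frac{p^2-1}{2p}\Big|\,(x_1x_2)^+ .
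\]
These agree with the values found in \cite[Section 6.3]{HHT} from integrals of weight two divided by $\pi$.

\end{document}
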